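\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}

\begin{document}

\begin{center}
{\large THE POWERS OF THE BOUNDED EULER CLASS\\ FOR ANALYTIC ACTIONS ON THE CIRCLE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\begin{abstract}
We prove that no power of the Euler class vanishes in the real bounded cohomology of the discrete group of analytic diffeomorphisms of the circle. This settles the bounded form of a question of Haefliger in the analytic case; the form in ordinary cohomology remains open. More generally, consider a minimal, locally non-discrete group of $C^2$ diffeomorphisms with no invariant measure. We show that either it is projective, up to conjugacy and a finite covering, and the square of its bounded Euler class vanishes, or all powers of this class have positive norm.
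\end{abstract}

\vskip 1cm
\noindent {\bf I. Introduction}\\

Haefliger asked whether the powers $e^n$ of the real Euler class can be non-zero for flat circle bundles \cite[Problem 4]{Sc}. They can if the holonomy is continuous, by a theorem of Thurston \cite{T}, and also if it is smooth, by a theorem of Morita \cite{Mo}. The analytic case has resisted. The vanishing of $e^3$ has been attributed to Thurston, but no proof is available. Nariman showed that the integral powers are non-zero \cite{Nr}, and the question with real coefficients is discussed in \cite{KMM}. The situation is the same for the finer class $e_b$ in bounded cohomology, introduced by Ghys \cite{G1}. Burger and Monod proved that $e_b^2=0$ on $\PSL(\rr)$ \cite{BM}. At the other extreme, Monod and Nariman showed that the bounded cohomology of the groups of continuous, smooth or piecewise linear transformations of the circle is $\rr[e_b]$ \cite{MN}, and similar results hold for groups of Thompson type \cite{FLM,CFLM}. These computations rest on commuting subgroups with disjoint supports, which do not exist among analytic diffeomorphisms.

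Here we settle the bounded problem. Every power of $e_b$ is non-zero on $\Diff^\omega_+(S^1)$, with the same norm as on the whole homeomorphism group. We then show that, for minimal non-discrete groups of diffeomorphisms with no invariant measure, the theorem of Burger and Monod has a converse: the vanishing of a single power of $e_b$ forces the group to be projective. There are two steps. The first transfers bounded cochains from a dense subgroup to the homeomorphism group, by averaging against suitable means. A convex splitting was recently used in \cite{J} to prove that free groups have non-zero bounded cohomology in every degree at least two; our averaging is of this kind, and we claim no novelty for the device. The second step shows that a non-discrete group is either projective or dense. It starts from the local flows of \cite{Nk,R,DKN2}, and is a differentiable counterpart of the classification of Giblin and Markovic \cite{GM}. We do not decide whether $e^n$ is non-zero in the ordinary cohomology of $\Diff^\omega_+(S^1)$, and we do not treat locally discrete groups of diffeomorphisms.

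\vskip 1cm
\noindent {\bf II. The bounded Euler class}\\

For a group $\Gamma$, let $C^n_b(\Gamma)$ be the space of bounded real functions on $\Gamma^n$, with the supremum norm and the coboundary
\begin{align}
\delta f(x_1,\dots,x_{n+1})={}&f(x_2,\dots,x_{n+1})+\sum_{i=1}^n(-1)^if(x_1,\dots,x_ix_{i+1},\dots,x_{n+1})\notag\\
&+(-1)^{n+1}f(x_1,\dots,x_n)\ .\label{cob}
\end{align}
Its cohomology $H^*_b(\Gamma)$ is an algebra for the cup product. The norm of a class is the infimum of the norms of its representatives. Chains are finite and real, and carry the $\ell^1$-norm.

Put $S^1=\rr/\zz$ and $G=\Homeo_+(S^1)$. Uniform convergence makes $G$ a topological group, but cohomology always refers to the underlying discrete group. For a lift $\tilde g:\rr\to\rr$ of $g\in G$ we set
\begin{equation}
\tau(\tilde g)=\int_0^1(\tilde g(t)-t)\,dt\ ,\qquad c(g,h)=\tau(\tilde g\tilde h)-\tau(\tilde g)-\tau(\tilde h)\ .
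\end{equation}
The cocycle $c$ does not depend on the lifts, and it is {\it continuous}. It is bounded by $1$, since $\tilde g(t)-t$ has oscillation less than $1$. The difference between $\tau(\tilde g)$ and the integer part of $\tilde g(0)$ is a bounded function on $G$, so $c$ represents the real bounded Euler class $e_b\in H_b^2(G)$. The power $e_b^n$ is represented by the continuous cocycle
\begin{equation}
c^n(g_1,\dots,g_{2n})=c(g_1,g_2)\cdots c(g_{2n-1},g_{2n})\ .
\end{equation}
By \cite{T} or \cite{Mo}, the ordinary class $e^n$ is non-zero on $G$. There is thus a $2n$-cycle $z$ of $G$ with $\langle c^n,z\rangle=1$, whence
\begin{equation}
\|e_b^n\|\ \ge\ \|z\|^{-1}\ >\ 0\ .\label{pos}
\end{equation}

For an action $\rho:\Gamma\to G$ we write $e_b(\rho)=\rho^*e_b$, or $e_b(\Gamma)$ if $\rho$ is an inclusion. This class is invariant under conjugation. Suppose that an orientation preserving $k$-fold covering $\pi:S^1\to S^1$ intertwines $\rho$ with an action $\bar\rho$, that is, $\pi\circ\rho(\gamma)=\bar\rho(\gamma)\circ\pi$. After a conjugation, $\pi(x)=kx$. If $\tilde g$ lifts $\rho(\gamma)$, then $\tilde g(t)-t$ has period $1/k$, and $x\mapsto k\tilde g(x/k)$ lifts $\bar\rho(\gamma)$. This multiplies $\tau$ by $k$, so that
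\begin{equation}
e_b(\bar\rho)=k\,e_b(\rho)\ .\label{cover}
\end{equation}

Let $\PSL^{(k)}$ be the group of all lifts of elements of $\PSL(\rr)$ to the $k$-fold covering of the projective line. We call a subgroup of $G$ {\it projective} if it is conjugate into some $\PSL^{(k)}$. The theorem of \cite{BM} states that the square of the real bounded Euler class of $\PSL(\rr)$ is zero. With (\ref{cover}) it gives
\begin{equation}
e_b(\Gamma)^2=0\qquad\mbox{if $\Gamma$ is projective.}\label{proj}
\end{equation}

\vskip 1cm
\noindent {\bf III. Means and dense homomorphisms}\\

Let $\rho:\Gamma\to G$ be a homomorphism with dense image. A mean on $\Gamma$ is a positive linear form on $\ell^\infty(\Gamma)$ of total mass one, and we write it as an integral. Two means are multiplied by the rule
\begin{equation}
(\mu\nu)(f)=\int d\mu(x)\int d\nu(y)\,f(xy)\ ,\label{prod}
\end{equation}
where the inner integral is performed first. This product is associative and affine in each variable. For fixed $\nu$, the map $\mu\mapsto\mu\nu$ is continuous in the weak-$*$ topology.

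For $g\in G$, let $M_g$ be the set of means which give mass one to $\rho^{-1}(U)$ for every neighbourhood $U$ of $g$. It is convex and compact. It is non-empty because the sets $\rho^{-1}(U)$ are non-empty and form a filter base, hence lie in an ultrafilter. Every neighbourhood of $gh$ contains a product of neighbourhoods of $g$ and $h$, so
\begin{equation}
M_gM_h\subset M_{gh}\ .
\end{equation}

In particular $M_1$ is a compact convex semigroup, and we need a classical property of its minimal ideals (see \cite{BJM}). By Zorn's lemma there is a minimal non-empty closed left ideal $L\subset M_1$. For $a\in L$, the set $M_1a$ is a closed left ideal contained in $L$. Thus $L=M_1a$, and $L$ is convex. The continuous affine map $x\mapsto xa$ of $L$ has a fixed point, by the Markov--Kakutani theorem. Its fixed points form a closed left ideal, which must be the whole of $L$. Hence $xa=x$ for all $x,a\in L$. Fix $u\in L$. Since $su\in L$ for every $s\in M_1$, we obtain
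\begin{equation}
uu=u\ ,\qquad usu=u\quad\mbox{for all } s\in M_1\ .\label{usu}
\end{equation}

Now let $x,x'\in M_g$, and choose $y\in M_{g^{-1}}$. Both $xuy$ and $yux'$ belong to $M_1$, so two applications of (\ref{usu}) give
\begin{equation}
ux'u=\big(u(xuy)u\big)x'u=ux\big(u(yux')u\big)=uxu\ .
\end{equation}
The mean $m_g=uxu\in M_g$ is therefore independent of $x\in M_g$. If $x\in M_g$ and $x''\in M_h$, then $xux''\in M_{gh}$, and so
\begin{equation}
m_gm_h=u(xux'')u=m_{gh}\ .\label{mult}
\end{equation}

We use these means to define a linear map $T:C_b^n(\Gamma)\to C_b^n(G)$ of norm one,
\begin{equation}
Tf(g_1,\dots,g_n)=\int dm_{g_1}(x_1)\cdots\int dm_{g_n}(x_n)\,f(x_1,\dots,x_n)\ ,
\end{equation}
the integrals being performed from right to left. Let us check that $T\delta=\delta T$. In the first and last terms of (\ref{cob}) one variable is absent, and its integral can be dropped. In the $i$-th middle term, fix $x_1,\dots,x_{i-1}$ and integrate over $x_{i+2},\dots,x_{n+1}$. What is left is a bounded function of the product $x_ix_{i+1}$. By (\ref{prod}) and (\ref{mult}), the next two integrations amount to a single one against $m_{g_ig_{i+1}}$, as required. The definition also shows that $T$ preserves cup products.

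Next, let $f$ be a bounded {\it continuous} function on $G^n$. Given $g_1,\dots,g_n$ and $\varepsilon>0$, choose neighbourhoods $U_i$ of $g_i$ on whose product $f$ stays within $\varepsilon$ of $f(g_1,\dots,g_n)$. Each $m_{g_i}$ is carried by $\rho^{-1}(U_i)$, so the iterated integral of $\rho^*f$ is also within $\varepsilon$ of this value. Thus $T\rho^*f=f$, and in particular
\begin{equation}
T\rho^*c^n=c^n\ .\label{retr}
\end{equation}
Neither $T$ nor $\rho^*$ increases norms. It follows that $e_b(\rho)^n$ and $e_b^n$ have the same norm.

This can be expressed in terms of finite chains. With $z$ as in (\ref{pos}), the linear form $f\mapsto\langle Tf,z\rangle$ lies in the bidual of $\ell^1(\Gamma^{2n})$ and has norm at most $\|z\|$. It vanishes on bounded coboundaries and takes the value $1$ on $\rho^*c^n$. By Goldstine's theorem it is the weak-$*$ limit of a net of chains of norm at most $\|z\|$. The boundaries of these chains tend weakly to zero, so by Mazur's theorem we can make them tend to zero in norm by taking convex combinations. We have proved

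\begin{proposition}\label{dense}
Let $\rho:\Gamma\to\Homeo_+(S^1)$ have dense image. There is a homomorphism of algebras $H_b^*(\Gamma)\to H_b^*(\Homeo_+(S^1))$ which sends $e_b(\rho)$ to $e_b$, and
\begin{equation}
\|e_b(\rho)^n\|=\|e_b^n\|>0\qquad\mbox{for all } n\ge1\ .
\end{equation}
Moreover, for each $n$ there is a bounded sequence of $2n$-chains $z_j$ of $\Gamma$ such that $\|\partial z_j\|\to0$ and $\langle\rho^*c^n,z_j\rangle\to1$.
\end{proposition}

Convolving a lift $\tilde g$ with a narrow Gaussian produces an analytic diffeomorphism close to $g$. Hence $\Diff_+^\omega(S^1)$ is dense in $G$, and the proposition applies to it. A positive answer to Haefliger's original question would require $\partial z_j=0$, which the argument does not provide.

\vskip 1cm
\noindent {\bf IV. Limits of a non-discrete group}\\

We now look for the groups to which Proposition \ref{dense} applies.

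\begin{definition}
A subgroup $\Gamma\subset\Diff^2_+(S^1)$ is locally non-discrete if there are an open interval $I$ and elements $f_j\in\Gamma$, each with finitely many fixed points in $I$, which converge to the identity in the $C^1$ topology on $I$.
\end{definition}

For analytic diffeomorphisms the condition on fixed points just means that $f_j\neq1$, and we recover the usual notion.

Throughout this section $\Gamma$ is locally non-discrete, has all its orbits dense, and preserves no probability measure. We use three known facts.

\begin{itemize}
\item[(a)] A group of $C^1$ diffeomorphisms of the circle with no invariant probability measure contains an element with a hyperbolic fixed point \cite{DKN1}. For our group, minimality makes such points dense.
\item[(b)] Near a hyperbolic fixed point, a $C^2$ diffeomorphism is linear in some $C^1$ chart \cite{St}.
\item[(c)] A minimal action with no invariant probability measure is intertwined, by a finite covering $\pi:S^1\to S^1$, with an action $\bar\rho$ under which every proper closed arc can be sent into any non-empty open arc \cite{Ma}, \cite[\S5.2]{G2}.
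\end{itemize}

We begin by finding translations in the closure of $\Gamma$, following the rescaling argument of \cite{Nk,R,DKN2}. Choose $a\in\Gamma$ with a contracting hyperbolic fixed point in $I$. Around this point take an oriented $C^1$ chart, with range $(-2,2)$ and domain inside $I$, in which $a(x)=\la x$ with $0<\la<1$. In this chart $f_j$ still converges to the identity in $C^1[-1,1]$. For $j$ large, and for every $m\ge0$ such that $\la^{-m}|f_j(0)|\le1/2$, we have
\begin{equation}
a^{-m}f_ja^m(x)=\la^{-m}f_j(0)+\int_0^xf_j'(\la^my)\,dy\ ,\qquad |x|\le1\ .\label{resc}
\end{equation}

We may assume that $f_j(0)\ne0$ for all $j$. If this cannot be achieved by passing to a subsequence, then $f_j(0)=0$ for large $j$. In that case choose a hyperbolic fixed point $q\in(0,1)$ of another element. Since $f_j$ has finitely many fixed points in $I$, it moves $\la^{m_j}q$ for some $m_j\ge0$. By (\ref{resc}), the elements $a^{-m_j}f_ja^{m_j}$ converge to the identity in $C^1[-1,1]$, and they all move $q$. We then start again with this sequence and with $q$ as the origin.

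Given $0<s<1/2$, we can choose, for $j$ large, an integer $m_j\ge0$ with
\[
\la s<\la^{-m_j}|f_j(0)|\le s\ .
\]
By (\ref{resc}), a subsequence of $a^{-m_j}f_ja^{m_j}$ converges uniformly on $[-1,1]$ to a translation whose length lies between $\la s$ and $s$.

Put $J=(-1,1)$. Call {\it limit map} an increasing $C^1$ diffeomorphism between two open subintervals of $J$ which, on each compact subinterval of its domain, is a uniform limit of elements of $\Gamma$. Limit maps are stable under restriction, composition and inversion. We have just found arbitrarily small non-zero translations among them, and the multiples of their lengths are dense in $\rr$. Hence every translation between subintervals of $J$ is a limit map. So is
\begin{equation}
A_{y,m}(x)=y+\la^mx\ ,\qquad x\in J\ ,\quad m\ge0\ ,
\end{equation}
whenever its image lies in $J$. To each limit map $h$ we attach a continuous vector field and a local flow,
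\begin{equation}
X_h=\frac1{h'}\ ,\qquad \phi^t_h(x)=h^{-1}(h(x)+t)\ .
\end{equation}
Each $\phi_h^t$ is a limit map. The flow is of class $C^1$ in $(t,x)$, and its derivative with respect to $t$ at $t=0$ is $X_h$.

For $x_1<\dots<x_N$ in $J$, consider the vectors
\begin{equation}
\big(X_h(x_1),\dots,X_h(x_N)\big)\in\rr^N\ ,\label{vec}
\end{equation}
where $h$ runs over the limit maps whose domain contains $[x_1,x_N]$. There are two cases.\\

{\it First case: for some $x_1<\dots<x_N$ the vectors (\ref{vec}) do not span $\rr^N$.} They then satisfy a non-trivial relation $\sum_ib_iX_h(x_i)=0$. Let $h$ be any limit map, with domain $U$. Applying the relation to $h\circ A_{y,m}$, we get
\begin{equation}
\sum_i b_i\,X_h(y+\la^mx_i)=0\label{diff}
\end{equation}
for $y$ in any given compact subset of $U$ and all large $m$. Let $r$ be the least non-negative integer with $\sum_ib_ix_i^r\ne0$. By the Vandermonde determinant, $r\le N-1$. Pair (\ref{diff}) with a test function of $y$, divide by $\la^{mr}$ and let $m\to\infty$. Taylor's formula, applied to the test function, shows that the $r$-th distributional derivative of $X_h$ vanishes. (This is the argument by finite differences familiar from approximation theory, cf.\ \cite{LLPS}.) So every $X_h$ is a polynomial of degree less than $r$, and every limit map is analytic in our chart.

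Let $P=X_h$ have the largest possible degree $d$. For small $s$ and $t$, the formula $x\mapsto h(\phi^t_h(x)+s)$ defines a limit map on a fixed subinterval. Its vector field
\begin{equation}
\frac{P(\phi_h^t(x)+s)}{(\phi_h^t)'(x)}
\end{equation}
is a polynomial in $x$ of degree at most $d$. Differentiating with respect to $t$ and $s$ at zero, we see that $PP''-P'^2$ has degree at most $d$. If $d\ge1$ its degree is exactly $2d-2$. Therefore $d\le2$.

Now let $h$ be an arbitrary limit map, and write $P=X_h$ and $Q=X_{h^{-1}}$, so that $Q\circ h=h'$. Since the degrees are at most two, $\Delta_P=P'^2-2PP''$ is a constant, and so is the analogous quantity $\Delta_Q$. We compute the Schwarzian derivative of $h$ in two ways:
\begin{equation}
Sh=\frac{\Delta_P}{2P^2}\ ,\qquad Sh=-\big(S(h^{-1})\circ h\big)\,h'^2=-\frac{\Delta_Q}2\ .
\end{equation}
If $P$ is not constant, the equality of these expressions forces $\Delta_P=0$. If $P$ is constant, $\Delta_P=0$ anyway. Thus every limit map is a M\"obius transformation.

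By minimality, the $\Gamma$-translates of the chart $J$ cover the circle. Their transition maps are limit maps, so they define a $\Gamma$-invariant projective structure. Its developing map $D$ is an increasing map from $\rr$ to the universal cover of the projective line. It induces an embedding $\sigma$ of the group $\tilde\Gamma$ of all lifts of elements of $\Gamma$ into the universal cover of $\PSL(\rr)$. The unit translation $\zeta$ is central in $\tilde\Gamma$. Suppose that $\sigma(\zeta)$ had a non-trivial image in $\PSL(\rr)$. The centralizer of this image is abelian, so $\Gamma$ would be solvable and would preserve a probability measure. Hence $\sigma(\zeta)$ is the $k$-th power of the positive generator of the centre, for some $k\ge1$. It follows that $D$ is onto and conjugates $\Gamma$ into $\PSL^{(k)}$.\\

{\it Second case: the vectors (\ref{vec}) span $\rr^N$ for all $N$ and all $x_1<\dots<x_N$.} Given such a tuple, choose $h_1,\dots,h_N$ whose vectors form a basis. The map
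\begin{equation}
(t_1,\dots,t_N)\longmapsto\big(\phi^{t_1}_{h_1}\circ\dots\circ\phi^{t_N}_{h_N}(x_i)\big)_{1\le i\le N}
\end{equation}
is of class $C^1$ near the origin and has an invertible differential there. So limit maps send $(x_1,\dots,x_N)$ to every nearby tuple. Being related by a limit map is an equivalence relation on the set of increasing $N$-tuples of $J$. Its classes are open and this set is connected, so there is only one class. Consequently, elements of $\Gamma$ send any increasing $N$-tuple of $J$ arbitrarily close to any other.

Take $\pi$ and $\bar\rho$ as in (c), and an open interval $J_0\subset J$ on which $\pi$ is injective. Let $g\in G$. Choose $N\ge3$ equally spaced points $y_1,\dots,y_N$ of the circle, in cyclic order, and let $K$ be the positive arc from $y_1$ to $y_N$. There are $\alpha,\beta\in\Gamma$ such that $\bar\rho(\alpha)K$ and $\bar\rho(\beta)gK$ lie in $\pi(J_0)$. The points $\bar\rho(\alpha)y_i$ lift to an increasing tuple of $J_0$, and so do the points $\bar\rho(\beta)gy_i$. If $\gamma\in\Gamma$ sends the first tuple close enough to the second, then $\bar\rho(\beta^{-1}\gamma\alpha)$ is as close as we like to $g$ at all the $y_i$. Both maps are monotone and $g$ is uniformly continuous, so for large $N$ they are uniformly close on the whole circle. Hence $\bar\rho(\Gamma)$ is dense in $G$.\\

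The two cases together give

\begin{proposition}\label{dich}
Let $\Gamma\subset\Diff_+^2(S^1)$ be minimal and locally non-discrete, with no invariant probability measure. Then either $\Gamma$ is projective, or a finite covering of the circle intertwines its action with an action whose image is dense in $\Homeo_+(S^1)$.
\end{proposition}

\vskip 1cm
\noindent {\bf V. A vanishing criterion for circle actions}\\

The same alternative holds without differentiability if non-discreteness is understood in a stronger sense. Let $\Gamma\subset G$ be minimal with no invariant probability measure, and suppose that its closure $\overline\Gamma$ contains a non-constant path. The path component of the identity in $\overline\Gamma$ is a non-trivial normal subgroup. Its fixed points form a proper closed invariant set, which is empty by minimality. Its orbits are therefore connected, homogeneous and not reduced to a point, hence open. So $\overline\Gamma$ is transitive. By the theorem of Giblin and Markovic \cite{GM}, a closed transitive subgroup of $G$ containing a non-constant path is conjugate to the rotation group, to some $\PSL^{(k)}$, or to the group of all lifts of $G$ under a finite covering. The rotation group is excluded because it preserves a measure. The other two possibilities are those of Proposition \ref{dich}.

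In the projective case, $e_b(\Gamma)^2=0$ by (\ref{proj}). In the other case, let $k$ be the degree of the covering and $\bar\rho$ the dense action. Formula (\ref{cover}) and Proposition \ref{dense} give
\begin{equation}
\|e_b(\Gamma)^n\|=k^{-n}\|e_b(\bar\rho)^n\|=k^{-n}\|e_b^n\|>0\ .
\end{equation}
In particular the two cases exclude each other.

The second case already occurs for two explicit analytic generators. Let $\Gamma$ be generated by an irrational rotation $R$ and by
\begin{equation}
f(x)=x+\tfrac1{10}\sin2\pi x\ .\label{ex}
\end{equation}
This group is minimal. It is locally non-discrete, because suitable powers of $R$ tend to the identity. It has no invariant probability measure, since $R$ preserves only the Lebesgue measure and $f$ does not preserve it. Suppose that a homeomorphism $\psi$ conjugates $\Gamma$ into $\PSL^{(k)}$, acting by M\"obius transformations in the variable $\exp(2\pi ikx)$. The element $\psi R\psi^{-1}$ is elliptic, and after composing $\psi$ with an element of $\PSL^{(k)}$ we may assume that it equals $R$. Then $\psi$ is a rotation, so $f\in\PSL^{(k)}$. This would make $1/f'$ a trigonometric polynomial, which it is not. Hence $\Gamma$ is not projective.

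Recall finally that $\Diff^\omega_+(S^1)$ is dense in $G$, so that $k=1$ for this group. If $e^3$ does vanish on it, then $e_b^3$ is a non-zero element of the kernel of the comparison map to ordinary cohomology. For $\Diff^\infty_+(S^1)$ that kernel is zero in all degrees, by \cite{MN} and \cite{Mo}. We collect our results in the following statement.

\begin{theorem}
Let $\Gamma$ be a minimal group of orientation preserving homeomorphisms of the circle, with no invariant probability measure. Assume either that $\Gamma$ is a locally non-discrete group of $C^2$ diffeomorphisms, or that its closure contains a non-constant path. Then exactly one of the following holds.
\begin{itemize}
\item[(i)] $\Gamma$ is conjugate into a finite covering of $\PSL(\rr)$, and $e_b(\Gamma)^2=0$.
\item[(ii)] There is an integer $k\ge1$ such that
\begin{equation}
\|e_b(\Gamma)^n\|=k^{-n}\|e_b^n\|>0\qquad\mbox{for all } n\ge1\ .
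\end{equation}
\end{itemize}
Case (ii) holds for the group generated by an irrational rotation and the map (\ref{ex}). It holds with $k=1$ for $\Diff_+^\omega(S^1)$, whose real bounded cohomology therefore contains the polynomial algebra on the Euler class.
\hfill $\Box$
\end{theorem}

\begin{thebibliography}{99}

\bibitem{BJM} J.~F. Berglund, H.~D. Junghenn, P. Milnes, {\it Analysis on semigroups}, Wiley (1989).

\bibitem{BM} M. Burger, N. Monod, On and around the bounded cohomology of $SL_2$, in {\it Rigidity in dynamics and geometry}, Springer (2002) 19--37.

\bibitem{CFLM} C. Campagnolo, F. Fournier-Facio, Y. Lodha, M. Moraschini, An algebraic criterion for the vanishing of bounded cohomology, arXiv:2311.16259.

\bibitem{DKN1} B. Deroin, V. Kleptsyn, A. Navas, Sur la dynamique unidimensionnelle en r\'egularit\'e interm\'ediaire, {\it Acta Math.} {\bf 199} (2007) 199--262.

\bibitem{DKN2} B. Deroin, V. Kleptsyn, A. Navas, On the ergodic theory of free group actions by real-analytic circle diffeomorphisms, {\it Invent. Math.} {\bf 212} (2018) 731--779.

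\bibitem{FLM} F. Fournier-Facio, C. L\"oh, M. Moraschini, Bounded cohomology and binate groups, arXiv:2111.04305.

\bibitem{G1} \'E. Ghys, Groupes d'hom\'eomorphismes du cercle et cohomologie born\'ee, {\it Contemp. Math.} {\bf 58} III (1987) 81--106.

\bibitem{G2} \'E. Ghys, Groups acting on the circle, {\it Enseign. Math.} {\bf 47} (2001) 329--407.

\bibitem{GM} J. Giblin, V. Markovic, Classification of continuously transitive circle groups, {\it Geom. Topol.} {\bf 10} (2006) 1319--1346.

\bibitem{J} {\it Johnson's dimension problem, bounded cohomology of free groups, and a convex splitting}, preprint, arXiv:2612.34396.

\bibitem{KMM} T. Kitano, Y. Mitsumatsu, S. Morita, Remarks on flat $S^1$-bundles, $C^\infty$ vs $C^\omega$, arXiv:2308.16414.

\bibitem{LLPS} M. Leshno, V.~Ya. Lin, A. Pinkus, S. Schocken, Multilayer feedforward networks with a nonpolynomial activation function can approximate any function, {\it Neural Networks} {\bf 6} (1993) 861--867.

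\bibitem{Ma} G. Margulis, Free subgroups of the homeomorphism group of the circle, {\it C. R. Acad. Sci. Paris} {\bf 331} (2000) 669--674.

\bibitem{MN} N. Monod, S. Nariman, Bounded and unbounded cohomology of homeomorphism and diffeomorphism groups, arXiv:2111.04365.

\bibitem{Mo} S. Morita, Nontriviality of the Gelfand--Fuchs characteristic classes of flat $S^1$-bundles, {\it Osaka J. Math.} {\bf 21} (1984) 545--563.

\bibitem{Nk} I. Nakai, Separatrices for non solvable dynamics on $\mathbb{C},0$, {\it Ann. Inst. Fourier} {\bf 44} (1994) 569--599.

\bibitem{Nr} S. Nariman, On powers of the Euler class for flat circle bundles, arXiv:1610.00330.

\bibitem{R} J.~C. Rebelo, Ergodicity and rigidity for certain subgroups of $\Diff^\omega(S^1)$, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 32} (1999) 433--453.

\bibitem{Sc} P.~A. Schweitzer, Some problems in foliation theory and related areas, {\it Lecture Notes in Math.} {\bf 652}, Springer (1978) 240--252.

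\bibitem{St} S. Sternberg, Local $C^n$ transformations of the real line, {\it Duke Math. J.} {\bf 24} (1957) 97--102.

\bibitem{T} W. Thurston, Foliations and groups of diffeomorphisms, {\it Bull. Amer. Math. Soc.} {\bf 80} (1974) 304--307.

\end{thebibliography}

\end{document}
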